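\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{{\rm F}}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\Co}{{\rm CoLie}}
\newcommand{\Alt}{{\rm Alt}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\res}{{\rm res}}
\newcommand{\reg}{{\rm reg}}
\newcommand{\oE}{\overline E}
\newcommand{\lra}{\longrightarrow}

\title{Quadratic functions, alternation and\\ Zagier's conjecture on $\zeta_\F(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

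\begin{abstract}
We give a short proof of Zagier's conjecture on $\zeta_\F(4)$, first proved by Goncharov and Rudenko. We also obtain, for every infinite field $\F$, maps from $K_{8-i}(\F)$ to the cohomology of the weight four polylogarithmic complex, compatible with Beilinson's regulator.

The five-term relation in weight four is deduced from the tetralogarithm of a quadratic rational function. The cocycle is produced by a contracting homotopy. Its cohomology class is identified by restriction to $\SL_3$ and to the principal $\SL_2$.
\end{abstract}

\section{Introduction and the plan of the proof}

\subsection{The tetralogarithm and $K$-groups of fields}

\paragraph{1. The tetralogarithm.} Let ${\rm Li}_n(z)=\sum_{j\ge1}z^j/j^n$. Zagier's single-valued version of ${\rm Li}_4$ is \cite{Zag}
\[
\mathcal L_4(z)={\rm Im}\Bigl({\rm Li}_4(z)-{\rm Li}_3(z)\log|z|+\tfrac13{\rm Li}_2(z)\log^2|z|\Bigr).
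\]

\paragraph{Conventions.} All abelian groups, including $\F^\times$, $K$-groups and homology groups, are tensored with $\Q$. The symbol $\Alt$ denotes the signed sum over permutations of the indicated indices.

\paragraph{2. Higher Bloch groups \cite{G95}.} For $n\ge2$ the group $\B_n(\F)$ has generators $\{x\}_n$, $x\in\PP^1(\F)$. Put $\delta\{x\}_2=(1-x)\wedge x$ and $\delta\{x\}_n=\{x\}_{n-1}\otimes x$ for $n>2$, with $\delta\{x\}_n=0$ for $x=0,1,\infty$. The relations, defined by induction on $n$, are $\{0\}_n=\{\infty\}_n=0$ and $y(1)=y(0)$ for every $y(t)\in\Q[\PP^1(\F(t))]$ with $\delta y=0$. One gets a complex in degrees $1,\dots,4$:
\[
\B^\bullet(\F;4):\qquad \B_4(\F)\lra\B_3(\F)\otimes\F^\times\lra\B_2(\F)\otimes\Lambda^2\F^\times\lra\Lambda^4\F^\times .
\]

\paragraph{3. Main results.} The following two theorems are due to Goncharov and Rudenko \cite[Theorems 1.2, 1.3]{GR}. Our contribution is the proof.

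\begin{theorem}\label{A}
Let $\F$ be a number field with discriminant $d_\F$, with $r_1$ real places and with complex places $\sigma_1,\dots,\sigma_{r_2}$. There are $y_1,\dots,y_{r_2}\in\B_4(\F)$ with $\delta y_j=0$ such that
\begin{equation}\label{zeta}
\zeta_\F(4)=\pi^{4(r_1+r_2)}|d_\F|^{-1/2}\det\bigl(\mathcal L_4(\sigma_iy_j)\bigr).
\end{equation}
For arbitrary $y_j\in\B_4(\F)$ with $\delta y_j=0$, the right side lies in $\Q\cdot\zeta_\F(4)$.\footnote{If $r_2=0$ the determinant is empty, and (\ref{zeta}) must be read up to a factor in $\Q^\times$.}
\end{theorem}

\begin{theorem}\label{Bthm}
\begin{enumerate}
\item[(i)] For infinite fields $\F$ there are canonical homomorphisms
\[
K_{8-i}(\F)\lra H^i\B^\bullet(\F;4),\qquad i=1,2,3,4,
\]
functorial in $\F$. They vanish on the image of ${\rm Prim}\,H_{8-i}(\GL_3(\F))$.
\item[(ii)] If $\F=\C(Y)$ for a complex variety $Y$, their composition with Goncharov's map to $H^i_{\mathcal D}({\rm Spec}\,\F,\R(4))$ is a non-zero rational multiple of Beilinson's regulator.
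\item[(iii)] The composition $K_7(\C)\to\B_4(\C)\xrightarrow{\mathcal L_4}\R$ is a non-zero rational multiple of Borel's regulator.
\end{enumerate}
\end{theorem}

Let $Y$ be a smooth curve over a number field. Unless $i=3$ and $Y$ is proper, the group $H^i_{\mathcal D}(Y_\C,\R(4))=H^{i-1}(Y(\C),\R(3))$ injects into that of the generic points. So (ii) also yields Beilinson's regulator on $K_{8-i}(Y)$. In the excluded case the group at the generic points is zero. There one needs the Gersten-type extension of the complex built in \cite{GR}, which we do not treat. It plays no role in Theorems \ref{A} and \ref{Bthm}.

\subsection{The three steps, and earlier work}

\paragraph{1. The five-term relation.} Goncharov \cite{G94} conjectured that a weight four double polylogarithm satisfies the five-term relation modulo ${\rm Li}_4$. Gangl \cite{Gan} found such an identity, with $122$ terms, by computer. The proof in \cite{GR} derives a relation ${\bf Q}_4$ from cluster polylogarithms and then degenerates it repeatedly. The later proofs \cite{MR}, \cite{Ch} start from the functional equation of quadrangular polylogarithms.

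We need no such equation. We expand the symbol of ${\rm Li}_4(f(t))$ for a function $f$ of degree two, and sum the result over labellings of six points. Symbols of ${\rm Li}_4(f(t))$, and the role of quadratic $f$, were studied earlier by Rudenko \cite{Ru}.

\paragraph{2. The cocycle.} In \cite{GR} the components of the cocycle are written out and checked term by term. We start from Goncharov's symbol of the Grassmannian tetralogarithm \cite{G13}. One part of the next component is found by a parity argument, and everything else is supplied by a contracting homotopy. The final correction by a coboundary follows \cite{GR}. Explicit formulas for the top component are given in \cite{CGR}.

\paragraph{3. The regulator.} In \cite{GR} the cocycle is extended over the non-generic strata, using a Gersten-type complex and a strong reciprocity law. We stay on open subsets, in the spirit of Hain and Yang \cite{HY}. The class of the cocycle lies in a plane, and two restrictions determine it.

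For number fields, Kupers, Rudenko and Sierra \cite{KRS} express $\zeta_\F(n)$ for all $n$ by \emph{multiple} polylogarithms. They use $E_\infty$-homology and the Borel--Yang theorem, and they also recognize the regulator by its vanishing in smaller rank. To reach $\mathcal L_4$ from there one still needs a depth reduction.

\subsection{Results used, and organization of the paper}

\paragraph{1. Results used.} No statement of \cite{GR} is used. Apart from standard facts on free Lie algebras, $K_2$ and Deligne cohomology, we rely on the following.

\begin{enumerate}
\item[(R1)] \cite{G95}. For $a\in\PP^1(\F)$ the map $\B_n(\F(t))\to\B_n(\F)$, $\{f\}_n\mapsto\{f(a)\}_n$, is well defined. One has $\{x\}_3=\{1/x\}_3$, $\{x\}_2=-\{1/x\}_2=-\{1-x\}_2$, and the five-term relation in $\B_2$.

\item[(R2)] \cite{S90}. Call a field \emph{rational} if it is $k(t_1,\dots,t_n)$, where $k$ is a prime field and $n\ge0$. For an infinite rational $\F$, the map $\delta$ is injective on $\Q[\F-\{0,1\}]$ modulo five-term relations; its kernel is $K_3^{\rm ind}(\F)=K_3^{\rm ind}(k)=0$. Hence this quotient is $\B_2(\F)$, and $\B_2(\F)\subset\Lambda^2\F^\times$.

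\item[(R3)] \cite{S84}. For infinite $\F$ and $n\le7$ one has $H_n(\GL_7(\F))=H_n(\GL(\F))$.

\item[(R4)] \cite{G02}. There is a map of complexes $r$ from $\B^\bullet(\C(Y);4)$ to the weight four real Deligne complex of the generic point of $Y$. It is given by universal formulas in the arguments. One has $r\{f\}_4=i\mathcal L_4(f)$, and the only holomorphic component of $r$ is $d\log:\Lambda^4\C(Y)^\times\to\Omega^4_{\log}$.

\item[(R5)] \cite{Bor}, \cite{Bei}, \cite{Bur}. Beilinson's regulator $\reg:K_7(\C)\to i\R\cong\R$ is a non-zero rational multiple of Borel's. For a number field, $K_7(\F)$ has dimension $r_2$. For a basis $x_j$, formula (\ref{zeta}) holds up to $\Q^\times$ with $\reg(\sigma_ix_j)$ in place of $\mathcal L_4(\sigma_iy_j)$.

\item[(R6)] \cite{dJ}; see also \cite{BD}. If $\F$ is a number field, $y\in\B_4(\F)$ and $\delta y=0$, then there is $x\in K_7(\F)$ with $\reg(\sigma x)=\mathcal L_4(\sigma y)$ for all $\sigma:\F\to\C$.\footnote{This is stated for Zagier's groups, whose relations are all elements of ${\rm Ker}\,\delta$ killed by the single-valued polylogarithm at every embedding. By induction on the weight these include the relations of $\B_n(\F)$, since the single-valued polylogarithms are defined on $\B_n(\C)$ \cite{G94}.} This is needed only for the last sentence of Theorem \ref{A}.
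\end{enumerate}

\paragraph{2. Organization.} Section \ref{S2} treats symbols depending on one variable. Section \ref{S3} proves the five-term relation, and Section \ref{S4} constructs the cocycle. Section \ref{S5} identifies its class and proves both theorems.

\section{Symbols and functions of one variable}\label{S2}

\paragraph{1. Specialization and constants.} For $a\in\PP^1(\F)$ and $g\in\F(t)^\times$, let $v_a(g)$ and $s_a(g)$ be the order and the leading coefficient of $g$ in the parameter $t-a$, or $1/t$ if $a=\infty$. Together with (R1), $s_a$ gives a map of complexes $\B^\bullet(\F(t);4)\to\B^\bullet(\F;4)$.

If $y\in\B_n(\F(t))$ and $\delta y=0$, apply the defining relation to $y(ut)$, where $u$ is a new variable. This gives $y=s_0y$. By induction,
\begin{equation}\label{const}
\text{for a rational field $\F$, the kernel of $\delta$ on $\B_n(\F)$ comes from the prime field.}
\end{equation}
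For $n=3$ we denote this kernel by $C$.

\paragraph{2. Symbols.} For a vector space $A$, let $\Co(A)$ be the space of non-empty words in $A$ modulo shuffle products, with
\[
\delta(a_1\cdots a_n)=\sum_{0<j<n}(a_1\cdots a_j)\wedge(a_{j+1}\cdots a_n).
\]
For finite-dimensional $A$ this is the graded dual of the free Lie algebra on $A^*$. So its Chevalley--Eilenberg complex is exact in weights $\ge2$. We identify $\Co_2(A)=\Lambda^2A$. In weight four we write $\delta=\delta_{31}+\delta_{22}$.

The Lie subcoalgebra $I(\F)\subset\Co(\F^\times)$ of \emph{integrable} symbols is defined by
\[
I_1=\F^\times,\qquad I_2=\delta\B_2(\F),\qquad I_n=\delta^{-1}(\Lambda^2I_{<n})\quad(n\ge3).
\]
Field embeddings and the maps $s_a$ preserve it. Since $K_2\otimes\Q$ injects under field extensions, integrability can be tested in any larger field. The symbol of $\{x\}_n$ is the integrable word $(1-x)\,x\cdots x$.

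Put
\[
Z(\F)={\rm Ker}\Bigl(\delta:\B_3(\F)\otimes\F^\times\ \oplus\ \Lambda^2\B_2(\F)\lra\B_2(\F)\otimes\Lambda^2\F^\times\Bigr),
\]
where $\delta(a\wedge b)=b\otimes\delta a-a\otimes\delta b$. It contains $\delta\B_4(\F)$. By exactness, the image of $w\in Z(\F)$ in $\Lambda^2I(\F)$ is the cobracket of a unique element of $I_4(\F)$, called the \emph{symbol} of $w$. For an infinite rational $\F$, the elements with zero symbol form $C\otimes\F^\times$, by (R2).

\paragraph{3. Rigidity.} Let $A_t\subset\F(t)^\times$ be spanned by $\F^\times$ and the $t-a$, $a\in\F$. A symbol is \emph{split} if it lies in $\Co(A_t)$. An element of $Z(\F(t))$ is split if its symbol is split and its first component lies in $\B_3(\F(t))\otimes A_t$.

Let $W$ be the space of degree zero divisors supported on $\PP^1(\F)$. The \emph{$t$-part} of a split symbol is its image in $\Co(W)$ under ${\rm div}:A_t\to W$. Define $\res_a:Z(\F(t))\to\B_3(\F)$ by $\{f\}_3\otimes g\mapsto v_a(g)\{f(a)\}_3$, and by zero on $\Lambda^2\B_2$. It kills $\delta\B_4(\F(t))$.

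\begin{lemma}\label{rigid}
a) An integrable split symbol with zero $t$-part lies in $\Co(\F^\times)$.

b) Let $\F$ be rational, and let $w\in Z(\F(t))$ be split with zero $t$-part. Then
\[
w=s_\infty w+\sum_{a\in\F}\res_a(w)\otimes(t-a),\qquad \res_a(w)\in C.
\]
\end{lemma}

\begin{proof}
a) The letters of the symbol lie in the sum $A'$ of a finite-dimensional $A''\subset\F^\times$ and finitely many lines $\Q\,(t-a)$. The Lie algebra dual to $I(\F(t))\cap\Co(A')$ is generated by the $v_a$ and by the functionals $\chi$ on $A''$, extended by $\chi(t-a)=0$. Extend $\chi$ to $\F^\times$ as well.

The form $v_a\wedge(\chi\circ s_a)$ kills every $(1-f)\wedge f$. Indeed, if $f(a)\in\{0,1,\infty\}$ then both functionals kill one of $1-f$, $f$, $(1-f)/f$. Otherwise $v_a$ kills $f$ and $1-f$. Since $\chi\circ s_a=\chi+\sum_{b\ne a}\chi(a-b)v_b$ on $A'$, we get
\[
[v_a,\chi]=-\sum_{b\ne a}\chi(a-b)\,[v_a,v_b].
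\]
So the subalgebra generated by the $v_a$ is an ideal. Our symbol vanishes on it, hence on every Lie monomial that contains some $v_a$. This is the claim.

b) By a), $w-s_\infty w$ has zero symbol, so it lies in $C\otimes A_t$. It is killed by $s_\infty$, so it equals $\sum c_a\otimes(t-a)$ with $c_a\in C$. Now apply $\res_a$.
\end{proof}

\paragraph{4. The $t$-parts of classical polylogarithms.} For $u\in W$ and $\psi\in{\rm Sym}^{n-1}W$ define $u\cdot\psi\in\Co_n(W)$ by linearity from $u\cdot v^{n-1}=uv\cdots v$. If $f,1-f\in A_t$, the $t$-part of $\{f\}_n$ is ${\rm div}(1-f)\cdot{\rm div}(f)^{n-1}$. For a M\"obius function $f$ it has the form $((a)-(c))\cdot((b)-(c))^{n-1}$.

As Schur functors, $\Co_3$ is irreducible, and $\Co_4$ is the sum of two irreducibles, of shapes $(3,1)$ and $(2,1,1)$. It follows that $\Co_3(W)$ is spanned by the $u\cdot v^2$, and that $M={\rm Ker}\,\delta_{22}\subset\Co_4(W)$ is spanned by the $u\cdot v^3$. The squares $((b)-(c))^2$ span ${\rm Sym}^2W$. Therefore
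\begin{equation}\label{wt3}
\text{$\Co_3(W)$ is spanned by the $t$-parts of the $\{f\}_3$ with $f$ M\"obius.}
\end{equation}

Let $M_0\subset M$ be spanned by the $t$-parts of the $\{f\}_4$ with $f$ M\"obius. For a three-element set $T\subset\PP^1(\F)$, let $W_T\subset W$ be the plane of divisors supported on $T$. For $\psi\in{\rm Sym}^3W$, let $\psi_T$ be the coefficient of the monomial $\prod_{b\in T}(b)$. Put $e_b=(b)-(\infty)$.

\begin{lemma}\label{lin}
There are classes $[a;T]\in M/M_0$, zero for $a\in T$, such that for $u=\sum u_a(a)$
\begin{equation}\label{expand}
u\cdot\psi\equiv\sum_{a,T}u_a\psi_T\,[a;T]\pmod{M_0}.
\end{equation}
For every four-element set $Q$ one has $\sum_{a\in Q}[a;Q-a]=0$.
\end{lemma}

\begin{proof}
The space $M_0$ contains $u\cdot((b)-(c))^3$ for all $u\in W$. It also contains the three-dimensional space $\Co_4(W_T)$. Indeed, the iterated cobracket of $u\cdot v^3$ is $(u\wedge v)\otimes v\otimes v$, and three non-proportional vectors $v$ give independent elements.

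The cubes $((b)-(c))^3$ with $b,c\in T$ span the kernel of $\psi\mapsto\psi_T$ on ${\rm Sym}^3W_T$. Choose $b\in T$ and $\psi\in{\rm Sym}^3W_T$ with $\psi_T=1$, and let $[a;T]$ be the class of $((a)-(b))\cdot\psi$. By the above it does not depend on the choices, and (\ref{expand}) holds on each ${\rm Sym}^3W_T$. These spaces span ${\rm Sym}^3W$, because $(e_b-e_c)^2(e_b-e_d)$ is $2e_be_ce_d$ plus monomials in at most two variables.

Polarizing $v\cdot v^3=0$ gives $u\cdot uv^2+v\cdot u^2v=0$. For $u=(a)-(b)$ and $v=(c)-(d)$, formula (\ref{expand}) turns this into twice the last relation.
\end{proof}

\section{The five-term relation in weight four}\label{S3}

All fields in this section are rational.

\subsection{The elements $E(x,y)$}

For $x,y\in\F-\{0,1\}$ put
\begin{align*}
H(x,y)&=\Bigl\{\frac xy\Bigr\}_3+\Bigl\{\frac{1-x}{1-y}\Bigr\}_3-\Bigl\{\frac{1-x^{-1}}{1-y^{-1}}\Bigr\}_3-\{1-x\}_3-\{1-y\}_3+\{1\}_3,\\
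E(x,y)&=H(x,y)\otimes\frac xy+\Bigl\{\frac xy\Bigr\}_3\otimes\frac{1-x}{1-y}+\{x\}_3\otimes(1-y)-\{y\}_3\otimes(1-x)-\{x\}_2\wedge\{y\}_2 .
\end{align*}
Up to signs and classical terms, this is the cobracket of a double polylogarithm that appears in \cite{G94} and \cite{GR}. We use only the formula. Clearly $E(x,y)=-E(y,x)$.

\begin{lemma}\label{Eprop}
a) $E(x,y)\in Z(\F)$, and its symbol has letters $x,y,1-x,1-y,x-y$.

b) Let $f,g\in\F(t)-\{0,1\}$ with $f(a)=0$ and $g(a)\ne1,\infty$. Then $s_a$ and $\res_a$ kill $E(f,g)$.

c) If a M\"obius function $f$ maps $T$ onto $\{0,1,\infty\}$ and $a\notin T$, then the $t$-part of $E(f(t),f(a))$ lies in $M$ and is congruent to $-6[a;T]$.
\end{lemma}

\begin{proof}
a) Put $\xi=x/y$ and $\eta=(1-x)/(1-y)$. The differential of the first four terms of $E$ is
\begin{align*}
&\bigl(\{\eta\}_2-\{\eta/\xi\}_2-\{\xi\}_2\bigr)\otimes\eta\wedge\xi\\
&\qquad+\{x\}_2\otimes\bigl((1-x)\wedge\xi+x\wedge(1-y)\bigr)+\{y\}_2\otimes\bigl((1-y)\wedge\xi-y\wedge(1-x)\bigr).
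\end{align*}
By the five-term relation the first bracket is $\{y\}_2-\{x\}_2$. The sum then equals $\{y\}_2\otimes\delta\{x\}_2-\{x\}_2\otimes\delta\{y\}_2$, as required. The letters are read off from the formula.

b) If $g(a)=y\ne0$, then $s_aH=\{1/(1-y)\}_3-\{1-y\}_3=0$, and $s_a$ kills $\{f/g\}_3$. If $g(a)=0$, then $s_aH=\{u\}_3-\{1/u\}_3=0$ with $u=(f/g)(a)$, and $(1-f)/(1-g)$ has value $1$. In both cases $s_a$ kills $\{f\}_2$ and $\{f\}_3$, and $1-f$ has value $1$.

c) By a change of coordinate we may assume $f=t$. Then $\delta_{22}$ of the $t$-part is zero. Modulo terms in $e_0,e_1$ alone, its cobracket is
\[
\bigl(e_a\cdot(e_0^2+e_1^2-(e_1-e_0)^2)\bigr)\otimes e_0+(e_a\cdot e_0^2)\otimes e_1=\delta(3\,e_a\cdot e_0^2e_1).
\]
So the $t$-part is $3\,e_a\cdot e_0^2e_1$ modulo $\Co_4(W_T)\subset M_0$. Finally, $(e_0^2e_1)_T=-2$.
\end{proof}

Let ${\rm CR}(\F)$ be the quotient of $\Q[\PP^1(\F)]$ by $\{0\},\{1\},\{\infty\}$, $\{x\}+\{1-x\}$ and $\{x\}+\{1/x\}$. The class $\{a,b,c,d\}\in{\rm CR}(\F)$ of the cross-ratio is alternating in the four points. Let $\oE(x,y)$ be the class of $E(x,y)$ in $Z(\F)/\delta\B_4(\F)$.

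\begin{lemma}\label{sym}
$\oE$ is a well defined skew-symmetric pairing on ${\rm CR}(\F)$. For all $f,g\in\F(t)-\{0,1\}$ and $a\in\PP^1(\F)$,
\[
s_a\oE(f,g)=\oE(f(a),g(a)),\qquad \res_aE(f,g)=0.
\]
\end{lemma}

\begin{proof}
Write $T=\{0,1,\infty\}=\{b,b',c\}$. Let $\iota$ be the involution of $\PP^1$ that exchanges $b,b'$ and fixes $c$. Given $y\notin T$, let $h$ have divisor $(b)+(b')-2(c)$ and $h(y)=1$. Then ${\rm div}(1-h)=(y)+(\iota y)-2(c)$. By (\ref{expand}), the $t$-part of $\{h\}_4$ is congruent to $-12([y;T]+[\iota y;T])$.

So $E(t,y)+E(t,\iota y)$ has the same $t$-part as a split element of $\delta\B_4(\F(t))$. Its finite residues can occur only at $0$ and $1$. They vanish, by Lemma \ref{Eprop}b) and because $\res_1E(t,y)=\{1/y\}_3-\{y\}_3$. By Lemma \ref{rigid}, $\oE(t,y)+\oE(t,\iota y)$ has the same specialization at all points, and at $t=0$ this is zero. This proves the first claim.

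The two formulas are clear if $f(a),g(a)\notin T$. Otherwise the first claim, applied to $\F(t)$, reduces them to Lemma \ref{Eprop}b).
\end{proof}

Lemmas \ref{rigid}, \ref{Eprop}c) and \ref{sym} combine to give the following.

\begin{corollary}\label{transfer}
Suppose that $\sum n_j[a_j;T_j]$ is zero, or is the class of the $t$-part of $\{f\}_4$ with $f,1-f\in A_t$. Order each $T_j$ arbitrarily. Then $\sum n_j\oE(\{t,T_j\},\{a_j,T_j\})$ takes the same value for all $t\in\PP^1(\F)$.
\end{corollary}

\subsection{A quadratic function and six points}

Let $\mathcal E(\F)\subset Z(\F)$ be spanned by $\delta\B_4(\F)$ and the $E(x,y)$.

\begin{theorem}\label{five}
Let $\F$ be infinite. The pairing $\oE$ kills the five-term relations. Consequently, an element of $\mathcal E(\F)$ with zero $\Lambda^2\B_2$-component lies in $\delta\B_4(\F)$.
\end{theorem}

\begin{proof}
Fix four distinct points $p_1,\dots,p_4$, and let $T_i$ be the list obtained by omitting $p_i$. Put
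\[
z=\{p_1,p_2,p_3,p_4\},\qquad x_i(t)=(-1)^i\{t,T_i\},\qquad \rho(t)=z+\sum_ix_i(t).
\]
Then $\rho(t)$ is the five-term element of $(t,p_1,\dots,p_4)$, and $x_i(p_i)=-z$.

\emph{Step 1.} Since $\sum[p_i;T_i]=0$, Corollary \ref{transfer} shows that $\oE(\rho(t),z)$ does not depend on $t$. As $\rho(p_1)=0$,
\begin{equation}\label{four}
\oE(\rho(t),z)=0.
\end{equation}

\emph{Step 2.} Let $a$ be a fifth point. Let $f$ have divisor $v=(p_1)+(p_2)-(p_3)-(p_4)$ and $f(a)=1$. Then ${\rm div}(1-f)=(a)+(a')-(p_3)-(p_4)$, where $a'$ is the image of $a$ under the involution $p_1\leftrightarrow p_2$, $p_3\leftrightarrow p_4$. Put $\epsilon=(1,1,-1,-1)$, so that $(v^3)_{T_i}=6\epsilon_i$. By Lemma \ref{lin}, one sixth of the $t$-part of $\{f\}_4$ is
\[
\sum_i\epsilon_i\bigl([a;T_i]+[a';T_i]\bigr)+[p_3;T_3]+[p_4;T_4]=\sum_i\epsilon_i\Bigl([a;T_i]+[a';T_i]-\tfrac12[p_i;T_i]\Bigr).
\]
Hence $\sum\epsilon_i\oE\bigl(x_i(t),\,x_i(a)+x_i(a')+z/2\bigr)$ does not depend on $t$.

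Applying the involution, we see that passing from $a$ to $a'$ exchanges $x_1$ with $x_2$, and $x_3$ with $x_4$. Put $\alpha=x_1+x_2+z/2$ and $\beta=x_3+x_4+z/2$. We have shown that $\oE(\alpha(t),\alpha(a))-\oE(\beta(t),\beta(a))$ does not depend on $t$. It vanishes at $t=a$, so it is zero. Since $\alpha+\beta=\rho$, this means that
\[
\oE\bigl(\rho(t),x(a)\bigr)=\oE\bigl(\rho(a),x(t)\bigr)\qquad\text{for }x=x_1+x_2-x_3-x_4.
\]
The three ways of pairing the $p_i$ give three such $x$, and these span all $x_i-x_j$. Thus
\begin{equation}\label{quad}
\oE(\rho(t),x_i(a))-\oE(\rho(a),x_i(t))\quad\text{does not depend on }i.
\end{equation}

\emph{Step 3.} Take six distinct points, labelled $1,\dots,6$. Put
\[
y_{ij}={\rm sgn}(i,j,k,l,m,n)\{k,l,m,n\}=-y_{ji},\qquad \rho_i=\sum_{j\ne i}y_{ij},\qquad h_{ijk}=\oE(\rho_i,y_{jk}).
\]
Then $\rho_i$ is the five-term element omitting the point $i$, and $\sum\rho_i=0$. By (\ref{four}), $h_{ijk}=0$ if $i\in\{j,k\}$. By (\ref{quad}), $g_{ij}=h_{ijk}-h_{jik}$ does not depend on $k\notin\{i,j\}$.

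Summing over $k$ gives $4g_{ij}=2\oE(\rho_i,\rho_j)$. Summing instead over $i\notin\{j,k\}$ gives
\[
\oE(\rho_j,\rho_k)=\sum_{i\ne j,k}g_{ij}=\tfrac12\oE(-\rho_j-\rho_k,\rho_j)=\tfrac12\oE(\rho_j,\rho_k).
\]
So all $g_{ij}$ vanish. We finish as in \cite[Section 6]{GR}: $h_{ijk}$ is symmetric in $i,j$ and antisymmetric in $j,k$, hence zero. As the point $i$ moves, $\rho_i$ stays fixed, and $y_{jk}$ runs through all cross-ratios except two that are covered by (\ref{four}). This proves the first claim.

By (R2), $\oE$ therefore factors through $\Lambda^2\B_2(\F)$. The $\Lambda^2\B_2$-component of $E(x,y)$ is $-\{x\}_2\wedge\{y\}_2$, so the second claim follows.
\end{proof}

\subsection{Symbols whose letters are minors}

Let $K$ be generated over the prime field by the entries of a generic matrix and one more variable. Let $A\subset K^\times$ be spanned by this variable and all minors of the matrix. We integrate one variable at a time, as in \cite{Br} and \cite[Section 9.3]{GR}.

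\begin{proposition}\label{integ}
a) Every integrable element of $\Co_3(A)$ is the symbol of an element of $\B_3(K)$.

b) Let $w\in Z(K)$ have its first component in $\B_3(K)\otimes A$ and its symbol in $\Co_4(A)$. Then $w\in\mathcal E(K)+C\otimes A$.
\end{proposition}

\begin{proof}
Write $K=\F(t)$, where $t$ is one of the variables. Each generator of $A$ has degree $\le1$ in $t$, and up to sign its leading coefficient is $1$ or a generator. So $A\subset A_t$ and $s_\infty A\subset A$.

b) The space $\Lambda^2\Lambda^2W$ is spanned by the elements $(e_a\wedge e_b)\wedge(e_c\wedge e_d)$. Each is $\delta_{22}$ of the $t$-part of some $\pm E(f,g)$ with $f,g$ affine in $t$, and such an $E(f,g)$ is split. Together with Lemmas \ref{lin} and \ref{Eprop}c), this provides a split $u\in\mathcal E(K)$ with the same $t$-part as $w$. By Lemmas \ref{rigid} and \ref{sym},
\[
w=(u-s_\infty u)+\sum_{a\in\F}\res_a(w)\otimes(t-a)+s_\infty w .
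\]
The first term lies in $\mathcal E(K)$. The second lies in $C\otimes A$, since $\res_aw\ne0$ forces $t-a=P/s_\infty P$ for a generator $P$. The third satisfies the hypotheses and involves fewer variables. Repeating the step, we reach an element of $\Lambda^2\B_2(K)$ with zero symbol, which is zero.

Part a) is proved in the same way, using (\ref{wt3}) and Lemma \ref{rigid}a).
\end{proof}

\section{The cocycle on the Bigrassmannian}\label{S4}

\subsection{A contracting homotopy}

Take $m\ge q\ge2$ generic vectors $v_1,\dots,v_m$ in dimension $q$ over the prime field. For a $q$-element set $N$ of indices, let $|N|$ be the corresponding determinant. Let $K_{m,q}$ be the field generated by the products $|N||N'|$; taking products removes the dependence on signs. The $|N|$ form a basis of a subspace $A_{m,q}\subset K_{m,q}^\times$.

Write the vectors in the basis $v_1,\dots,v_q$, and take $|1\dots q|^2$ as the extra variable. Then Proposition \ref{integ} applies to $A_{m,q}\subset K_{m,q}^\times$. In this section $A=A_{m,q}$ and $I=I(K_{m,q})\cap\Co(A)$. For $m<q$ all groups are zero.

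Forgetting $v_i$ and projecting along $v_i$ induce embeddings $\partial_i:K_{m-1,q}\to K_{m,q}$ and $p_i:K_{m-1,q-1}\to K_{m,q}$. Put
\[
\partial=\sum(-1)^{i-1}\partial_i,\qquad p=\sum(-1)^{i-1}p_i,\qquad D=\partial-p.
\]
A \emph{cochain} on $m$ vectors is a family of elements indexed by $q\ge4$. One has $D^2=0$; this is the cochain form of the Bigrassmannian complex of \cite{G93}. The projectors $\frac1{m!}\Alt_m$ commute with $\partial$ and $p$.

The weight four Chevalley--Eilenberg complex of $I$ has the subcomplex
\[
\J:\qquad I_3\otimes A\lra I_2\otimes\Lambda^2A\lra\Lambda^4A,
\]
which omits only the summands $I_4$ and $\Lambda^2I_2$.

\begin{lemma}\label{acyc}
For fixed $q\ge2$ and varying $m$, each term of $\J$ forms an exact complex under $\partial$. Hence the cochains, and the alternating cochains, with values in a term of $\J$ form exact complexes under $D$.
\end{lemma}

\begin{proof}
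Each term is a natural direct summand of $L\otimes A$, where $L$ is $I_3$, $I_2\otimes A$ or $A^{\otimes3}$. Let $N=\{j_1<\dots<j_q\}$ with $1\notin N$. Substitute $v_1=\sum t_lv_{j_l}$, apply $s_\infty$ in $t_1,\dots,t_q$ in turn, and lower all indices by one. This operation $s_N$ takes determinants to determinants and preserves integrability. Put
\[
h(u\otimes|N|)=s_Nu\otimes s_N|N|\quad\text{if }1\notin N,\qquad h(u\otimes|N|)=0\quad\text{if }1\in N.
\]
Then $h\partial_1={\rm id}$ and $h\partial_i=\partial_{i-1}h$ for $i>1$. So $h\partial+\partial h={\rm id}$. For $D$, filter by $q$; the filtration is finite for each $m$.
\end{proof}

\subsection{The top component}

We use constantly that an expression fixed by an odd permutation has zero alternation. For a $(q-2)$-element set $P$ and four other indices put
\[
\langle P|ijkl\rangle=\Alt_{ijkl}\ |Pij|\wedge|Pjk|.
\]
By the Pl\"ucker relation this is $\pm2\delta\{x\}_2$, where $x$ is the cross-ratio of $v_i,v_j,v_k,v_l$ projected along $P$. Let $R\subset I_2$ be the span of these elements. They satisfy two five-term relations. Their alternation over $i,j,k,l$ and one more index vanishes, both when this index lies outside $P$ and when it lies in $P$.

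Following \cite{G13}, consider the cochain on eight vectors, concentrated in $q=4$,
\[
S=\Alt_8\ |1234|\,|2345|\,|3456|\,|4567|\in\Co_4(A).
\]

\begin{lemma}\label{S}
The symbol $S$ is integrable, $DS=0$, and $\delta_{22}S$ is a non-zero element of $\Lambda^2R$.
\end{lemma}

\begin{proof}
Each term of $\partial S$ omits two indices. Each term of $pS$ has two indices common to all four letters. So $DS=0$.

Alternate $\langle ox|abcy\rangle$ over $\{a,b,c\}$ and over $\{x,y,z\}$. The terms in which $y$ is absent, or occurs in both determinants, disappear. The other twelve terms give equal contributions. Hence
\[
\Alt_{abc}\Alt_{xyz}\ |obcx|\wedge|ocxy|\in R .
\]
Take $(o;abc;xyz)=(3;812;456)$, $(4;123;567)$ and $(5;234;678)$. These give the three pairs of adjacent letters of $S$, and in each case the permutations fix the other two letters. So the tensor defining $S$, antisymmetrized in any two adjacent places, lies in $R$ in those places. This property passes to both factors of each deconcatenation. Thus $S$ is integrable and $\delta_{22}S\in\Lambda^2R$.

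A permutation that preserves $(|1234|\wedge|2345|)\wedge(|3456|\wedge|4567|)$ up to sign either fixes or reverses the sequence of four letters. So it is the identity or $(17)(26)(35)$. The latter is odd and changes the sign of the monomial. Hence the alternation $\delta_{22}S$ is not zero.
\end{proof}

Consider the cochains on seven vectors, concentrated in $q=4$ and $q=5$ respectively,
\[
\Theta_4=\Alt_7\ \langle56|1234\rangle\wedge\langle12|4567\rangle,\qquad
\Theta_5=\Alt_7\ \langle567|1234\rangle\wedge\langle123|4567\rangle .
\]
Their Grassmannian duals occur in the explicit formulas of \cite{GR}.

\begin{lemma}\label{theta}
There are $\mu\in\Q^\times$ and a sign such that $\Theta=\mu(\Theta_4\pm\frac19\Theta_5)$ satisfies $D\Theta=\delta_{22}S$.
\end{lemma}

\begin{proof}
Consider $\Alt_8\langle P|Q\rangle\wedge\langle P'|Q'\rangle$ on eight vectors, for $q=4,5,6$. It vanishes if $Q$ and $Q'$ share two indices. It also vanishes if they are disjoint, since then a product of four transpositions exchanges the two factors.

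In the remaining case exactly one index lies outside $Q\cup Q'$. Up to sign, the element depends only on the number $j$ of the sets $P,P'$ that contain this index. Call it $\Xi_j$.

Start from disjoint $Q,Q'$, and apply either five-term relation to the first factor. Each of the four new terms moves one index out of $Q$. Of these indices $q-2$ lie in $P'$, and $6-q$ do not. Terms of the same kind become equal after alternation. This gives
\[
(q-2)\,\Xi_{j+1}=\pm(6-q)\,\Xi_j\quad(q=4,5;\ j=0,1),\qquad \Xi_2=0\quad(q=6).
\]
Now $\partial\Theta_q=\pm\Xi_0$ in dimension $q$, and $p\Theta_q=\pm\Xi_2$ in dimension $q+1$. So $p\Theta_5=0$ and $p\Theta_4=\pm\frac19\partial\Theta_5$. Moreover $\partial\Theta_4$ spans the alternating part of $\Lambda^2R$ for $q=4$. It remains to apply Lemma \ref{S}.
\end{proof}

\subsection{The remaining components}

Put $S_8=S$. The cochain $\delta_{31}S$ is killed by $D$. By Lemmas \ref{acyc} and \ref{theta}, there is an alternating $S_7$ with $\Lambda^2I_2$-component $\Theta$ and $DS_7=\delta S_8$. Two more applications of Lemma \ref{acyc} give alternating cochains $S_6,S_5$ with values in $\J$ such that
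\begin{equation}\label{zig}
DS_8=0,\qquad \delta S_8=DS_7,\qquad \delta S_7=DS_6,\qquad \delta S_6=DS_5 .
\end{equation}
We call such a sequence a cocycle. With the usual signs it is a cocycle in the total complex.

\begin{theorem}\label{cocycle}
There is an alternating cocycle $(b_8,b_7,b_6,b_5)$ with values in the complexes $\B^\bullet(K_{m,q};4)$ such that $b_6=S_6$ and $b_5=S_5$.
\end{theorem}

\begin{proof}
By (R2) we regard $I_2$ as a subspace of $\B_2$. By Proposition \ref{integ}a), $S_7$ lifts to an alternating cochain $\widetilde S_7$ with values in $\B_3\otimes A\oplus\Lambda^2\B_2$. The space $C\otimes A$ has no alternating elements, since permutations fix $C$ and each determinant is fixed by a transposition. In particular the lift is unique.

We have $\delta D\widetilde S_7=DDS_6=0$. So Proposition \ref{integ}b), followed by alternation, shows that $D\widetilde S_7$ takes values in $\mathcal E$.

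In $\Theta$, replace each wedge of cross-ratios $\{x\}_2\wedge\{y\}_2$ under the sign $\Alt_7$ by $-E(x,y)$. Call the result $\widehat\Theta$, and put $b_7=\widetilde S_7-\widehat\Theta$. Then $b_7$ has no $\Lambda^2\B_2$-component, $\delta b_7=DS_6$, and $Db_7$ takes values in $\mathcal E$. By Theorem \ref{five}, $Db_7=\delta b_8$ for an alternating $b_8$ with values in $\B_4$. Finally, $Db_8$ is alternating and is killed by $\delta$. By (\ref{const}) it is also symmetric, so it is zero.
\end{proof}

By Lemma \ref{acyc}, another choice of $S_7,S_6,S_5$ differs from ours by an alternating coboundary in $\J$. The lift $\widetilde S_7$ and the element $b_8$ are unique, so the cohomology class of $b$ does not depend on that choice.

\section{The fourth Chern class and the regulator}\label{S5}

\subsection{From the Bigrassmannian to $K$-groups}

\paragraph{1. Frames.} Let $G=\SL_8$, and let $X$ be the affine space of $5$-tuples of vectors in dimension $8$, called frames. Take $m$ frames and $a\in\Z_{\ge0}^m$ with $\sum a_i=8-q\le4$. Divide by the span of the first $a_i$ vectors of the $i$-th frame, for all $i$, and project the next vector of each frame. This defines an embedding $\varphi_a$ of $K_{m,q}$ into the field of $G$-invariant rational functions on $X^m$. It takes each $|N|$ to a determinant $\Delta_n$, formed by the first $n_i$ vectors of each frame, where $\sum n_i=8$.

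Following \cite{G93}, put $\varphi=\sum_a\varphi_a$. The terms $\varphi_a\partial_i$ with $a_i=0$ add up to $\varphi$ with the $i$-th frame forgotten. If $a_i>0$, then $\varphi_a\partial_i=\varphi_{a'}p_i$, where $a'$ is $a$ with $a_i$ lowered by one. Hence $\varphi D=\partial\varphi$, where $\partial$ now forgets frames. So $\beta=\varphi b$ is a cocycle for $\partial$.

\paragraph{2. Open subsets.} A system of non-empty Zariski open sets $U_m\subset X^m$, $m\ge1$, is \emph{admissible} if it is stable under permuting and forgetting entries, and the maps $U_{m+1}\to U_m$ are onto. An example is the system $U^0_\bullet$ on which any initial segments of the frames, of total length $\le8$, are linearly independent.

Fix formulas for $\beta_5,\dots,\beta_8$. Let $U_9\subset U^0_9$ be the set where, on every subtuple in every order, all non-constant functions in these formulas are regular and different from $0$ and $1$. For $m<9$ let $U_m$ be the projection of $U_9$. For $m>9$ let $U_m$ consist of the tuples whose $9$-element subtuples lie in $U_9$. This system is admissible and $G$-invariant, and it lies in $U^0_\bullet$.

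\paragraph{3. The homomorphisms.} Let $\F$ be an infinite field. Evaluation of $\beta$ at a point of $U_m(\F)$ is a composition of specializations $s_a$ in the coordinates of $X^m$. So it respects the cocycle relations, and gives a map of complexes
\[
\Q[U_m(\F)]_{G(\F)}\lra\B^{9-m}(\F;4).
\]
Finitely many tuples can always be extended by one common frame, so $\Q[U_\bullet(\F)]$ is a resolution of $\Q$. Embed $\GL_7$ in $G$ by $g\mapsto{\rm diag}(g,\det g^{-1})$. Using (R3), we get for $n=8-i$
\begin{equation}\label{map}
K_n(\F)={\rm Prim}\,H_n(\GL(\F))\subset H_n(\GL_7(\F))\lra H_n(G(\F))\lra H^i\B^\bullet(\F;4).
\end{equation}
These maps are functorial in $\F$, and do not change when $U_\bullet$ is shrunk.

\subsection{The class of the cocycle}

We now work over $\C$. The next argument, which makes one set of vertices discrete, is borrowed from \cite{GRW}.

\begin{lemma}\label{top}
An admissible system $U_\bullet$ on any smooth irreducible variety, viewed as a semi-simplicial space, has the cohomology of a point.
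\end{lemma}

\begin{proof}
Let $V_{m,n}$ be the set of $(\sigma,\tau)\in U_{m+n}$, with the usual topology on $\sigma\in U_m$ and the discrete topology on $\tau\in U_n$. It is a disjoint union of open subsets of $U_m$. For fixed $\sigma$, the tuples $\tau$ form an acyclic complex, since finitely many $(\sigma,\tau)$ have a common extension. So the constant sheaves of these open subsets, extended by zero, resolve the constant sheaf on $U_m$. Hence $(\sigma,\tau)\mapsto\sigma$ induces an isomorphism $H^*(U_\bullet)\to H^*(V_{\bullet,\bullet})$.

On realizations this map is homotopic to $(\sigma,\tau)\mapsto\tau$, along segments in the simplex $(\sigma,\tau)$. The latter map factors through $U_\bullet$ with the discrete topology, which is acyclic.
\end{proof}

We compute equivariant cohomology by the varieties $G^p\times U_m$ of the bar construction. By Lemma \ref{top}, the map $H^*(BG)\to H^*_G(U_\bullet)$ is an isomorphism of mixed Hodge structures. So it is also an isomorphism on Deligne cohomology, and
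\[
H^8_{\mathcal D,G}(U_\bullet,\R(4))=H^8_{\mathcal D}(BG,\R(4))=H^8(BG,\R(4))=\R c_4\oplus\R c_2^2 ,
\]
where $c_j\in H^{2j}(BG,\Q(j))$ are the Chern classes.

The forms $r(\beta_m)$ are smooth on $U_m$ and are built from invariant functions. So their two pull-backs to $G\times U_m$ agree, and $r(\beta)$, placed in $p=0$, is an equivariant cocycle. Let $\gamma$ be its class. By (R4), its de Rham class is represented by the single form $\omega=\pm d\log(\varphi S_5)$. This form is regular on $U^0_5$, and represents the same class on $U^0_\bullet$.

\begin{theorem}\label{chern}
One has $\gamma=\alpha c_4$ with $\alpha\in\Q^\times$.
\end{theorem}

\begin{proof}
\emph{Restriction to $\SL_3$.} The subgroup $\SL_3$ fixes a point of $U^0_1$, and our cocycle has no component on $U^0_1$. So $\gamma$ vanishes on $B\SL_3$. There $c_4=0$ and $c_2^2\ne0$. Thus $\gamma=\alpha c_4$ with $\alpha\in\R$.

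\emph{Restriction to $\SL_2$.} Let $\varrho:\SL_2\to G$ be the representation dual to binary forms of degree $7$. To $g\in\SL_2$ with columns $v,w$ assign the frame $\nu(g)$ that takes a form $f$ to the first five coefficients of $f(v+tw)$. The map $\nu$ is equivariant.

Let $Y_m\subset\SL_2^m$ be the admissible system on which the determinants $|ij|$ of the first columns are non-zero. By Hermite interpolation $\nu(Y_m)\subset U^0_m$, and the confluent Vandermonde formula gives
\begin{equation}\label{vand}
\nu^*\Delta_n=\pm\prod_{i<j}|ij|^{n_in_j}.
\end{equation}
So $\nu^*\varphi_a$ maps $A_{m,q}$ to $A_{m,2}$. It preserves integrability, being a composition of an embedding and specializations. Hence $\psi=\nu^*\varphi$ carries (\ref{zig}) to an alternating cocycle for $\partial$ in dimension $q=2$. Let us find its components outside $\J$.

First, $\psi S_8=0$. Indeed, a word of four letters $|ij|$ defines a graph with four edges on eight vertices. Such a graph has two isolated vertices or a component with two vertices. In both cases a transposition fixes the word.

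Second, (\ref{vand}) shows that $\nu^*\varphi_a$ takes a projected cross-ratio to the cross-ratio of the same four indices, up to sign. So it takes $\langle P|Q\rangle$ to $\langle Q\rangle$. For seven frames there are $\binom{10}6=210$ choices of $a$ with $q=4$, and $\binom96=84$ with $q=5$. Therefore
\[
\psi\Theta=\mu\Bigl(210\pm\frac{84}9\Bigr)\,\Alt_7\ \langle1234\rangle\wedge\langle4567\rangle ,
\]
and the coefficient is not zero.

On the other hand, $e_4=\langle1234\rangle$ and $e_3=\pm\Alt_3|12|\wedge|23|$ form a cocycle $e$ of weight two. The component of $e\cup e$ on seven vectors is $\pm\langle1234\rangle\wedge\langle4567\rangle$. Let $\Pi$ be the alternating projector. Then for some $\lambda\in\Q^\times$ the cocycle $\psi S_\bullet-\lambda\Pi(e\cup e)$ takes values in $\J$. By Lemma \ref{acyc} it is a coboundary.

Now apply $d\log$, extended by zero to terms with a factor of weight $\ge2$. The projector $\Pi$ acts as the identity on $H^*_{\SL_2}(Y_\bullet)$, since it commutes with the isomorphism from $H^*(B\SL_2)$. We obtain
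\begin{equation}\label{square}
\alpha\,\varrho^*c_4=\pm\lambda\,[d\log e_3]^2\quad\text{in }H^8(B\SL_2,\C).
\end{equation}

\emph{Weight two.} Consider the spectral sequence $E_1^{s,j}=H^j(Y_{s+1}/\SL_2)\Rightarrow H^{s+j}(B\SL_2)$. The quotients for $s=0,1,2$ are homotopy equivalent to a point, to $\C^\times$, and to the torus with coordinates $|12|,|13|,|23|$. The form $d\log e_3$ defines a non-zero class in $H^2$ of this torus, with coefficients in $\Q(2)$. No differential hits it, since $E_1^{1,2}=E_1^{0,3}=0$. As $H^4(B\SL_2)$ is one-dimensional, $[d\log e_3]\in\Q^\times c_2$.

Since $\varrho^*c_4\in\Q c_2^2$, formula (\ref{square}) gives $\alpha\in\Q^\times$.
\end{proof}

\subsection{End of the proof of the main theorems}

\paragraph{1. Proof of Theorem \ref{Bthm}.} (i) The maps are (\ref{map}). The frames of independent vectors form one open $G$-orbit, so they lie in $U_1$. Thus $\SL_3(\F)$ fixes a point of $U_1(\F)$. This point splits the augmentation of $\Q[U_\bullet(\F)]$, so the last arrow of (\ref{map}) kills the image of $H_n(\SL_3(\F))$.

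It remains to see that a primitive class $z\in H_n(\GL_3(\F))$, $n\ge2$, comes from $\SL_3(\F)$. The map $\F^\times\times\SL_3(\F)\to\GL_3(\F)$ has torsion kernel and cokernel, so
\[
H_*(\GL_3(\F))=\Lambda^*\F^\times\otimes H_*(\SL_3(\F))_{\F^\times}.
\]
Up to cubing, the coaction $(\det\otimes\,{\rm id})\Delta$ is the coproduct of the first factor. It takes $z$ to $1\otimes z$, because $\Lambda^n\F^\times$ has no primitive elements. Hence $z$ lies in the second factor.

(ii) Let $\F=\C(Y)$, and let $z$ be a cycle in the bar complex of $G(\F)$. Lift it to a cycle in the total complex of $\Q[G(\F)^p\times U_m(\F)]$. The finitely many points involved are morphisms from a smooth open $Y'\subset Y$ to the $G^p\times U_m$. Pull back an equivariant Deligne cocycle along them and add up. The resulting class in $H^i_{\mathcal D}(Y',\R(4))$ depends only on the class of the cocycle.

For $c_4$ this is Beilinson's definition of the Chern class of $z$. For $r(\beta)$ it is $r$ applied to the image of $z$ in $H^i\B^\bullet(\F;4)$. By Theorem \ref{chern} the second is $\alpha$ times the first. Finally, $c_4$ restricts to $c_4-c_1c_3$ on $\GL_7$, and products vanish on primitive classes.

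(iii) Take $Y$ to be a point in (ii), and use (R4) and (R5). \qed

\paragraph{2. Proof of Theorem \ref{A}.} Let $y_j$ be the images under (\ref{map}) of a basis of $K_7(\F)$. Then $\delta y_j=0$. By functoriality, Theorem \ref{Bthm}(iii) and (R5), formula (\ref{zeta}) holds up to a factor in $\Q^\times$. If $r_2>0$, we absorb this factor into $y_1$.

For arbitrary $y_j$ with $\delta y_j=0$, (R6) shows that the columns of the determinant are rational combinations of the regulator vectors of a basis of $K_7(\F)$. So the last assertion follows from (R5). \qed

\end{document}
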